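\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{\bf On eigenvectors and coexistence for neutral Markov chains with any number of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study neutral populations with $K$ types, fluctuating size and no mutation. For two types, and for a size process which is either finite or compact and reversible, Champagnat, Diaconis and Miclo showed that all eigenvectors are built from products of universal polynomials and functions of the total size. We prove this for every $K$ and every size process, and we determine exactly the exchangeable reproduction laws for which it holds. We identify the principal Dirichlet eigenvalues, their limit, and the cases of equality in their ordering. As an application, we give a necessary and sufficient condition for several types to coexist under a quasi-stationary distribution. Coexistence in the Yaglom limit is impossible when the size process is $R$-recurrent. Without this assumption it can occur, with any number of types, even for birth and death chains.
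\end{abstract}

\section{Introduction}

This paper deals with the spectral theory of Markov chains which count the individuals of each of $K\geq1$ types in a population of varying size. Types have no effect on reproduction, and there is no mutation or immigration.

Fix a maximal size $N\in\NN\cup\{\infty\}$, where $\NN=\{1,2,\ldots\}$, and write $|x|$ for the sum of the coordinates of a vector $x$. For every integer $1\leq n\leq N$ we are given an exchangeable random vector $\xi^{(n)}$ in $\ZZ_+^n$ with $|\xi^{(n)}|\leq N$. In one step, the $j$-th individual of a population of size $n$ is replaced by $\xi^{(n)}_j$ individuals of its own type, with a fresh copy of $\xi^{(n)}$ at each step. For every $K$, the type counts form a Markov chain $(X_t)$ on $\ZZ_+^K$ absorbed at $0$, which we call \textbf{neutral}. The size $Z_t=|X_t|$ is itself a Markov chain. For $1\leq l\leq n\wedge m$, let
\[
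p_n(l,m)=\PP\big(\xi^{(n)}\text{ has exactly $l$ nonzero coordinates and }|\xi^{(n)}|=m\big).
\]
We call the chain \textbf{uniform} if, given $l$ and $m$, the vector $\xi^{(n)}$ is uniformly distributed among the vectors with these two properties. Equivalently, $l$ survivors are chosen at random and the population then grows to size $m$ as a P\'olya urn. A uniform chain is \textbf{simple} if $l=n\wedge m$ almost surely, so that each step consists of births only or of deaths only. Every Markov chain on $\ZZ_+$ absorbed at $0$ is the size process of a simple chain. The Moran model is uniform but not simple.

Champagnat, Diaconis and Miclo~\cite{CDM} studied simple chains with $K=2$. Their main result describes all right eigenvectors in terms of products $P_d(x_1,x_2)u(x_1+x_2)$, where the polynomials $P_d$ do not depend on the chain. It requires either that $N<\infty$, or that the killed transition matrix of $Z$ be compact and reversible (Theorems~4.2 and~4.8 there). Under the same assumptions they ordered the associated Dirichlet eigenvalues. For $N<\infty$ and under irreducibility assumptions, they deduced that two neutral types cannot coexist in the limit conditioned on survival.

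Models with many types and positive mutation or immigration were diagonalized with multivariate Hahn polynomials by Karlin and McGregor~\cite{KM}; see~\cite{KZ,Co} for later developments at constant size. Griffiths and Span\`o~\cite{GS} studied the positive kernels having these eigenfunctions, and showed that mixtures of P\'olya urns with draws in common provide examples in every dimension. The triangular action of exchangeable models on polynomials is due to Cannings~\cite{Ca}. Rates of loss of diversity under varying size were considered by Karlin~\cite{Ka}.

Our main result, Theorem~\ref{thm:main}, gives the product decomposition for all uniform chains and all $K$, with no assumption of finiteness, compactness or reversibility. It also shows that the class cannot be enlarged: a neutral chain admits this decomposition for every $K$ only if it is uniform. The polynomials are constructed in Section~\ref{sec:poly} and the theorem is proved in Section~\ref{sec:spec}. In Section~\ref{sec:dir} we show that the leading eigenvalue in degree $d$ is exactly the principal Dirichlet eigenvalue for $d$ types. We find the limit of these eigenvalues and decide when two consecutive ones are equal.

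Section~\ref{sec:qsd} is about quasi-stationary distributions. For an arbitrary neutral chain, we characterize those quasi-stationary distributions of $Z$ above which $d$ types can coexist. It follows that there is no coexistence in the Yaglom limit when $Z$ is $R$-recurrent in the sense of~\cite{SV}. One might expect neutrality alone to give this conclusion. We show that it does not, by solving a family of birth and death chains whose Yaglom limit can retain all $K$ types. Relating loss of diversity to a divergent sum of coalescence probabilities is a classical idea~\cite{Do,KK}. See~\cite{CMV} for a related criterion for fixation before extinction in diffusion models, and~\cite{FM} for time reversal in the study of $R$-transient Yaglom limits.

The main notation is listed in Appendix~\ref{sec:not}.

\section{A family of universal polynomials in $K$ variables}
\label{sec:poly}

We write $\ff nd=n(n-1)\cdots(n-d+1)$ and $(n)_d=n(n+1)\cdots(n+d-1)$. For $n,d\geq1$, set
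\[
\gamma_d(n)=\frac{\ff nd}{(n)_d}=\prod_{j=0}^{d-1}\frac{n-j}{n+j},
\qquad
\sigma_d(n)=\sqrt{\ff nd\,(n)_d}.
\]
Thus $\gamma_d(n)=0$ for $n<d$, while $\gamma_d$ is positive and nondecreasing on $n\geq d$, with limit $1$.

Let $\cS_n=\{x\in\ZZ_+^K:|x|=n\}$. For a nonempty $A\subset\{1,\ldots,K\}$, let $F_n^A$ be the set of $x\in\cS_n$ with support $A$, and put
\[
\langle f,g\rangle_{A,n}=\sum_{x\in F^A_n}\frac{f(x)g(x)}{\prod_{i\in A}x_i}.
\]
To a real homogeneous polynomial $h=\sum_{|a|=d}h_ay^a$ we associate
\[
h^\flat(x)=\sum_{|a|=d}h_a\,\ff xa,\qquad \ff xa=\prod_i x_i^{\underline{a_i}}.
\]
It vanishes on $\cS_n$ for $n<d$, and $h^\flat(a)=h_a\prod_ia_i!$ for $a\in\cS_d$. With $\Delta=\sum_iy_i\,\partial^2/\partial y_i^2$, define for $d\geq1$
\[
\cH_d=\{h^\flat:\ h\text{ is homogeneous of degree $d$ and }\Delta h=0\}.
\]
Let $\cH_d^A$ be the subspace obtained when all monomials of $h$ have support $A$. Since $\Delta$ preserves supports, $\cH_d=\bigoplus_A\cH_d^A$. Note that $x_1\cdots x_d\in\cH_d$ when $d\leq K$. Finally, let $M(d,r)=\binom{d-2}{r-2}$ for $d\geq r\geq2$, let $M(1,1)=1$, and let $M(d,r)=0$ otherwise.

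These polynomials are the degenerate, zero-parameter case of the Hahn polynomials of~\cite{KM}. For $K=2$ and $d\geq2$, the space $\cH_d$ is spanned by the polynomial $P_d$ of~\cite{CDM}. We give a short direct proof of the properties we need.

\begin{thm}\label{thm:poly}
Let $d\geq1$ and let $A$ have $r\geq1$ elements.
\begin{description}
\item[\textmd{(a)}] $\dim\cH_d^A=M(d,r)$. For any fixed $i\in A$, a basis is given by the $h^\flat$ with
\[
h=\sum_{k\geq0}\frac{(-1)^ky_i^{k+1}}{k!\,(k+1)!}\,\Delta^kg,
\]
where $g$ ranges over the monomials of degree $d-1$ with support $A\setminus\{i\}$.
\item[\textmd{(b)}] Every $P\in\cH_d$ satisfies
\begin{equation}\label{eq:updown}
\sum_ix_iP(x+e_i)=(|x|+d)P(x),\qquad \sum_ix_iP(x-e_i)=(|x|-d)P(x).
\end{equation}
\item[\textmd{(c)}] The spaces $\cH_d^A$ and $\cH_{d'}^A$ are orthogonal for $\langle\cdot,\cdot\rangle_{A,n}$ when $d\neq d'$. On $\cH_d^A$, the form $n\,\sigma_d(n)^{-2}\langle\cdot,\cdot\rangle_{A,n}$ is an inner product which does not depend on $n\geq d$.
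\item[\textmd{(d)}] Let $\cB_d^A$ be an orthonormal basis for this inner product and let $\cB_d=\bigcup_A\cB_d^A$. For every $n\geq1$, the family $\bigcup_{d\leq n}\cB_d^A$ restricts to a basis of the functions on $F_n^A$, and $\bigcup_{d\leq n}\cB_d$ restricts to a basis of the functions on $\cS_n$.
\end{description}
\end{thm}

\begin{proof}
For (a), write $h=\sum_{k\geq0}y_i^{k+1}g_k$ with $g_k$ free of $y_i$. The equation $\Delta h=0$ reads $(k+1)(k+2)g_{k+1}=-\Delta g_k$. So $g_0$ is arbitrary and determines $h$. There are $M(d,r)$ monomials of degree $d-1$ with support $A\setminus\{i\}$.

In one variable,
\[
x\,\ff{(x-1)}a=(x-a)\ff xa,\qquad x\,\ff{(x+1)}a=(x+a)\ff xa+a(a-1)\ff x{a-1}.
\]
The first identity gives the second relation in~\eqref{eq:updown}. The second identity gives $\sum_ix_ih^\flat(x+e_i)=(|x|+d)h^\flat(x)+(\Delta h)^\flat(x)$, which proves (b).

For (c), let $P\in\cH_d^A$ and $P'\in\cH_{d'}^A$. If $y=x+e_i$, then $x_i/\prod_{j\in A}x_j=y_i/\prod_{j\in A}y_j$. Also $P'(y-e_i)=0$ when $i\in A$ and $y_i=1$. Hence
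\[
\sum_{x\in F_n^A}\frac{P'(x)}{\prod_{j\in A}x_j}\sum_ix_iP(x+e_i)
=\sum_{y\in F_{n+1}^A}\frac{P(y)}{\prod_{j\in A}y_j}\sum_iy_iP'(y-e_i),
\]
that is,
\[
(n+d)\langle P,P'\rangle_{A,n}=(n+1-d')\langle P,P'\rangle_{A,n+1}.
\]
The same relation holds with $d$ and $d'$ exchanged. As $(n+d)(n+1-d)=n(n+1)-d(d-1)$ is injective in $d\geq1$, both products vanish when $d\neq d'$. When $d=d'$, the relation gives the independence of $n$, since $\sigma_d(n)^2/n=(n-d+1)(n-d+2)\cdots(n+d-1)$. The form is positive definite because the values of $h^\flat$ on $F_d^A$ determine $h$.

The first assertion of (d) follows from (c) and $\sum_{d\leq n}M(d,r)=\binom{n-1}{r-1}=|F_n^A|$. An element of $\cH_d^A$ vanishes at every $x$ whose support does not contain $A$. The matrix of values of $\bigcup_{d\leq n}\cB_d$ on $\cS_n$ is therefore block triangular, with invertible diagonal blocks.
\end{proof}

In particular, $\dim\cH_1=K$, and $\dim\cH_d=|\cS_d|-|\cS_{d-1}|=\binom{d+K-2}{d}$ for $d\geq2$.

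\section{Spectral decomposition of neutral multitype chains}
\label{sec:spec}

Let $I_d=\{n\in\NN:d\leq n\leq N\}$ and $\cS=\bigcup_{n\in I_1}\cS_n$. We denote by $\Pi$ the restriction to $\cS$ of the transition matrix of $X$, and by $\Pi_{n,m}$ its block with rows in $\cS_n$ and columns in $\cS_m$. Removing the state $0$ loses nothing. Indeed, an eigenvector $f$ of the full matrix with $f(0)\neq0$ has eigenvalue $1$, and then $f-f(0)$ is also invariant. We say that $\Pi f$ is \emph{defined} if the series $\sum_m\Pi_{n,m}f$ converges absolutely at each point of each $\cS_n$. This is the case whenever $\Pi|f|<\infty$.

For $P\in\cH_d$, put $\phi_P(x)=P(x)/\sigma_d(|x|)$ if $|x|\geq d$, and $\phi_P(x)=0$ otherwise. By Theorem~\ref{thm:poly}(d), every $f:\cS\to\CC$ has a unique expansion
\begin{equation}\label{eq:exp}
f(x)=\sum_{d\leq|x|}\ \sum_{P\in\cB_d}\phi_P(x)\,u_P(|x|),\qquad u_P:I_d\to\CC.
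\end{equation}
The dynamics in degree $d$ will be governed by the matrix
\begin{equation}\label{eq:Qd}
Q_d(n,m)=\sum_{l=d}^{n\wedge m}p_n(l,m)\,\frac{\gamma_d(l)}{\sqrt{\gamma_d(n)\gamma_d(m)}},\qquad n,m\in I_d,
\end{equation}
which we extend by zero to $I_1\times I_1$ when convenient. It does not depend on $K$, and $Q_1$ is the transition matrix of $Z$ killed at $0$. For simple chains, $Q_d$ is diagonally conjugate to the matrix $\Pi_d$ of~\cite{CDM}. Since $\gamma_{d+1}(n)/\gamma_d(n)=(n-d)/(n+d)$ increases with $n$, we have entrywise
\begin{equation}\label{eq:mono}
Q_1\geq Q_2\geq Q_3\geq\cdots\geq0.
\end{equation}
This comparison extends the one behind~\cite[Proposition~4.6]{CDM}.

Let $\mu$ be any positive weight on $I_1$ such that $Q_1$ is bounded on $\ell^2(\mu)$. Such a weight always exists. By Jensen's inequality it is enough that $\mu Q_1\leq C\mu$ for some $C$. This holds for $\mu=\sum_{t\geq0}2^{-t}\mu'Q_1^t$, where $\mu'$ is any positive probability, and it holds for any reversible measure of $Q_1$. Let $\Pi^A$ be the restriction of $\Pi$ to the face $F^A=\bigcup_{n\in I_1}F_n^A$, which we equip with the weight
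\[
\nu(x)=\frac{|x|\,\mu_{|x|}}{\prod_{i\in A}x_i}.
\]

\begin{thm}\label{thm:main}
\begin{description}
\item[\textmd{(a)}] Consider a uniform chain, and let $f$ have the expansion~\eqref{eq:exp}. Then $\Pi f$ is defined if and only if $Q_d|u_P|<\infty$ for all $d$ and all $P\in\cB_d$. In that case
\[
\Pi f(x)=\sum_{d\leq|x|}\ \sum_{P\in\cB_d}\phi_P(x)\,(Q_du_P)(|x|).
\]
Hence $\Pi f=\theta f$ if and only if $Q_du_P=\theta u_P$ for all $d$ and all $P\in\cB_d$. If $N<\infty$, then $\Pi$ is similar to the direct sum of $\dim\cH_d$ copies of each $Q_d$, $d\leq N$.
\item[\textmd{(b)}] For a uniform chain and $|A|=r$, the matrix $\Pi^A$ is bounded on $\ell^2(F^A,\nu)$. It is unitarily equivalent to the direct sum, over $d\geq r$, of $M(d,r)$ copies of $Q_d$ acting on $\ell^2(I_d,\mu)$.
\item[\textmd{(c)}] Conversely, consider a neutral chain. Suppose that, for every $K$ and all $d,n,m$, the block $\Pi_{n,m}$ maps $\cH_d|_{\cS_m}$ into $\cH_d|_{\cS_n}$. Then the chain is uniform.
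\end{description}
\end{thm}

\begin{rem}
Suppose that $\mu_np_n(l,m)=\mu_mp_m(l,n)$. For a simple chain this just means that $Q_1$ is reversible. Then every $Q_d$ is self-adjoint. For $r\geq2$, part (b) shows that the spectrum of $\Pi^A$, continuous part included, is the closure of the union of the spectra of the $Q_d$, $d\geq r$.
\end{rem}

\begin{rem}
It was observed in~\cite[Section~4.1.2]{CDM} that products of birth and death steps still preserve the polynomial structure. Part (c) shows that, among neutral chains, one death step followed by one birth step already gives every example. In particular, the kernel at a fixed time of a non-explosive continuous-time chain made of such steps is uniform, even when the rates are unbounded. Wright--Fisher sampling is not uniform, since it gives different probabilities to $(2,2,0,0)$ and $(3,1,0,0)$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
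Let $D_{n,l}$ be the kernel from $\cS_n$ to $\cS_l$ which keeps $l$ individuals chosen at random. Let $U_{l,m}$ be the P\'olya urn kernel from $\cS_l$ to $\cS_m$. For a uniform chain, $\Pi_{n,m}=\sum_lp_n(l,m)D_{n,l}U_{l,m}$. Iterating~\eqref{eq:updown} gives, for $P\in\cH_d$,
\[
U_{l,m}P=\frac{(m)_d}{(l)_d}P,\qquad D_{n,l}P=\frac{\ff ld}{\ff nd}P\quad(n\geq d).
\]
Since $P$ vanishes on $\cS_l$ for $l<d$, we obtain
\begin{equation}\label{eq:DU}
D_{n,l}U_{l,m}P=\gamma_d(l)\frac{(m)_d}{\ff nd}\,P\quad\text{if }n\geq d,
\qquad D_{n,l}U_{l,m}P=0\quad\text{if }n<d.
\end{equation}
Therefore $\Pi_{n,m}\phi_P=Q_d(n,m)\phi_P$, and
\[
\Pi_{n,m}f=\sum_{d\leq n\wedge m}\ \sum_{P\in\cB_d}Q_d(n,m)u_P(m)\,\phi_P\quad\text{on }\cS_n.
\]
The $\phi_P$ of degree at most $n$ form a basis of the finite-dimensional space $\CC^{\cS_n}$. So the sum over $m$ converges absolutely if and only if each of its coordinates in this basis does. This proves (a).

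For (b), Theorem~\ref{thm:poly}(c,d) shows that the map
\[
(u_P)\longmapsto\sum_d\sum_{P\in\cB^A_d}\phi_P(x)\,u_P(|x|)
\]
is unitary from $\bigoplus_d\ell^2(I_d,\mu)^{\cB_d^A}$ onto $\ell^2(F^A,\nu)$, and that it respects the size $|x|$. Starting from $F^A$, the chain only visits states with support contained in $A$. Among those, $P\in\cH_d^A$ vanishes outside $F^A$. Thus the map transforms the $(n,m)$ block of the direct sum into that of $\Pi^A$. The direct sum is bounded by~\eqref{eq:mono}, and (b) follows.

For (c), fix $n,m\in I_1$, take $K=n$, and let $T=\Pi_{n,m}$. For $d\leq n$, let $\beta_d=\EE[\xi_1\cdots\xi_d;|\xi|=m]$, where $\xi=\xi^{(n)}$. The image under $T$ of the monomial with exponent $a$ is
\[
\EE\Big[\prod_i\Big(\sum_{j\text{ of type }i}\xi_j\Big)^{a_i};\,|\xi|=m\Big].
\]
Let $|a|=d\leq n$. Following~\cite{Ca}, expand the product and group the terms according to the coincidences among the indices $j$. By exchangeability, the terms with $d$ distinct indices contribute $\beta_d\ff xa$, and the others contribute a polynomial of degree less than $d$. Hence $TP=\beta_1P$ on $\cH_1$. For $2\leq d\leq n$ and $P\in\cH_d$, we get $TP-\beta_dP\in\cP_{d-1}$, the space of restrictions to $\cS_n$ of polynomials of degree at most $d-1$.

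Since $|x|=n$ on $\cS_n$, the space $\cP_{d-1}$ is spanned by the $|\cS_{d-1}|$ monomials of degree exactly $d-1$. By Theorem~\ref{thm:poly}(d), it equals the restriction of $\cH_1\oplus\cdots\oplus\cH_{d-1}$, and so it meets $\cH_d|_{\cS_n}$ only at $0$. The hypothesis therefore gives $TP=\beta_dP$ for all $P\in\cH_d$ with $d\leq n$. It also gives $TP=0$ for $d>n$, because $\cH_d$ then vanishes on $\cS_n$.

The matrix $(\gamma_d(l))_{1\leq d,l\leq n\wedge m}$ is triangular and invertible. By~\eqref{eq:DU}, there are real numbers $b_l$ such that $T$ and $\sum_{l\leq n\wedge m}b_lD_{n,l}U_{l,m}$ agree on $\cH_d$ for every $d\leq m$. They then agree on all functions on $\cS_m$. Now compare their rows at $x=(1,\ldots,1)$. The row of $T$ is the law of $\xi$ restricted to $\{|\xi|=m\}$. The row of $D_{n,l}U_{l,m}$ is the uniform law on the vectors of $\cS_m$ with $l$ nonzero coordinates. Thus $b_l=p_n(l,m)$ and the chain is uniform.
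\end{proof}

\section{On the ordering of Dirichlet eigenvalues}
\label{sec:dir}

In this section the chain is uniform, and $\mu$ is as in Section~\ref{sec:spec}. We write $\varrho$ for the spectral radius on $\ell^2(\mu)$. It is monotone on nonnegative matrices, and is taken to be $0$ for an empty matrix. Let $\theta^{(d)}=\varrho(Q_d)$. For $k\geq r$, let $\theta^D_{r,k}$ be the spectral radius in $\ell^2(\nu)$ of the restriction of $\Pi$ to
\[
\{x\in F^A:|x|\geq k\},\qquad |A|=r.
\]
This is the principal Dirichlet eigenvalue of that domain, although in the non-compact case it need not have an eigenvector in $\ell^2(\nu)$. Finally, set
\[
R_k(n,m)=\sum_{l\geq k}p_n(l,m),\qquad \theta_\infty=\lim_{k\to\infty}\varrho(R_k).
\]
The limit exists because $R_k$ decreases with $k$.

\begin{thm}\label{thm:dir}
\begin{description}
\item[\textmd{(a)}] $\theta^D_{r,k}$ is the spectral radius of the restriction of $Q_r$ to $I_k$. In particular, it is nonincreasing in $r$ and in $k$, and $\theta^D_{d,d}=\theta^{(d)}$ for every $d$.
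\item[\textmd{(b)}] The sequence $\theta^{(d)}$ is nonincreasing and converges to $\theta_\infty$. For a simple chain, $\theta_\infty$ is the essential spectral radius of $Q_1$.
\item[\textmd{(c)}] We have $\theta^{(d+1)}=\theta^{(d)}$ if and only if
\[
\theta^{(d)}=\max\Big\{\theta_\infty,\ \sup_{n\in I_{d+1}}p_n(n,n)\Big\},
\]
where $\sup\emptyset=0$. If $d<N$ and $Q_d$ is irreducible on $I_d$, then $\theta^{(d+1)}<\theta^{(d)}$ if and only if $\theta^{(d)}>\theta_\infty$.
\end{description}
\end{thm}

The quantity called $\theta^D_k$ in~\cite{CDM} is $\theta^D_{2,k}$ for $k\geq2$, so the inequality $\theta^D_k\geq\theta^{(k)}$ proved there reads $\theta^D_{2,k}\geq\theta^D_{k,k}$. Strict inequalities were obtained there only for $N<\infty$. By (b) and (c), they hold for every compact simple chain whose matrices $Q_d$ are irreducible. No further general inequality between the $\theta^{(d)}$ is possible. Indeed, given a nonincreasing sequence $(\theta_n)$ in $[0,1]$, let a population of size $n$ stay unchanged with probability $\theta_n$ and die out otherwise. Then $\theta^{(d)}=\theta_d$ for all $d$.

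\begin{proof}
The unitary map of Theorem~\ref{thm:main}(b) respects sizes. So the restricted operator is the direct sum of $M(d,r)$ copies of $Q_d|_{I_k}$, for $d\geq r$, and $M(r,r)=1$. By~\eqref{eq:mono}, its $t$-th power has the same norm as $(Q_r|_{I_k})^t$. This proves (a).

For $k\geq d$, formula~\eqref{eq:Qd} gives $\gamma_d(k)R_k\leq Q_d\leq R_d$. Letting $k\to\infty$, we obtain $\theta_\infty\leq\theta^{(d)}\leq\varrho(R_d)$. Together with~\eqref{eq:mono}, this proves the first assertion of (b).

For a simple chain, $R_k=\mathrm{Pr}_kQ_1\mathrm{Pr}_k$, where $\mathrm{Pr}_k$ is the projection on $\ell^2(I_k,\mu)$. As $Q_1-R_k$ has finite rank, the essential spectral radius of $Q_1$ is at most $\theta_\infty$. Conversely, $0\leq R_k^t\leq\mathrm{Pr}_kQ_1^t\mathrm{Pr}_k$, and $\|\mathrm{Pr}_kC\,\mathrm{Pr}_k\|\to0$ for every compact operator $C$. Hence $\theta_\infty^t\leq\|Q_1^t-C\|$ for every compact $C$. Gelfand's formula in the Calkin algebra gives the reverse inequality.

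For (c), denote the maximum in the statement by $\theta$. Since $Q_{d+1}(n,n)\geq p_n(n,n)$ for $n>d$, we have $\theta\leq\theta^{(d+1)}\leq\theta^{(d)}$. It remains to prove that $\theta^{(d+1)}=\theta^{(d)}>0$ forces $\theta^{(d)}\leq\theta$. We use Kingman's convexity argument~\cite{Ki}. Put $b(n)=(n-d)/(n+d)$, and for $s\geq1$ and $n,m\in I_{d+1}$ define
\[
B_s(n,m)=\sum_{l>d}p_n(l,m)\frac{\gamma_d(l)}{\sqrt{\gamma_d(n)\gamma_d(m)}}
\left(\frac{b(l)}{\sqrt{b(n)b(m)}}\right)^{s}.
\]
Then $B_1=Q_{d+1}$, and H\"older's inequality gives
\[
Q_{d+1}(n,m)\leq Q_d(n,m)^{1-1/s}B_s(n,m)^{1/s}.
\]
By H\"older's inequality again, the same bound holds for the entries of the $t$-th powers of these matrices. It then holds for their bilinear forms on nonnegative vectors, and so for their norms. Thus
\[
\theta^{(d+1)}\leq(\theta^{(d)})^{1-1/s}\varrho(B_s)^{1/s},
\]
and our assumption yields $\varrho(B_s)\geq\theta^{(d)}$ for all $s\geq1$.

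Fix $k>d+1$ and let $\varepsilon=\max_{d<l<k}\sqrt{b(l)/b(l+1)}<1$. If $d<l<k$ and $(n,m)\neq(l,l)$, the ratio $b(l)/\sqrt{b(n)b(m)}$ is at most $\varepsilon$. Therefore
\[
B_s\leq R_k+H_k+\varepsilon^sQ_1,
\]
where $H_k$ is diagonal with entries $p_n(n,n)$ for $d<n<k$ and $0$ elsewhere. The matrices $R_k$ and $H_k$ are supported on disjoint sets of indices. The spectral radius is upper semicontinuous for the operator norm, so letting $s\to\infty$ gives $\theta^{(d)}\leq\max\{\varrho(R_k),\varrho(H_k)\}$. Letting $k\to\infty$ gives $\theta^{(d)}\leq\theta$.

Finally, suppose that $Q_d$ is irreducible and $d<N$. Each $n\in I_d$ then belongs to a finite irreducible submatrix with at least two states, so $\theta^{(d)}>p_n(n,n)$ by the Perron--Frobenius theorem. Moreover, $\sup_{n\geq k}p_n(n,n)\leq\varrho(R_k)$ for all $k$. Hence $\theta^{(d)}>\theta_\infty$ implies $\theta^{(d)}>\theta$.
\end{proof}

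\section{Application to quasi-stationarity}
\label{sec:qsd}

A \emph{quasi-stationary distribution} (QSD) of $Z$ is a probability $\alpha$ on $I_1$ such that $\alpha Q_1=\rho\alpha$ for some $\rho>0$. The QSDs of $X$ are defined in the same way from $\Pi$. A law on $\cS$ lies \emph{above} $\alpha$ if its image under $x\mapsto|x|$ is $\alpha$. The \emph{Yaglom limit} from a given initial state is the limiting law given $Z_t>0$, when it exists and is a probability.

\subsection{A criterion for coexistence}

Here the chain is neutral but need not be uniform. Fix a QSD $\alpha$ of $Z$, with eigenvalue $\rho$. We run the population backwards in time from $\widehat Z_0\sim\alpha$. Given the previous steps and $\widehat Z_{t-1}=m$, the size and offspring vector $(\widehat Z_t,\widehat\xi_t)$ of the preceding generation take the value $(n,v)$ with probability
\[
\frac{\alpha_n\,\PP(\xi^{(n)}=v)}{\rho\,\alpha_m},\qquad v\in\ZZ_+^n,\quad |v|=m.
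\]
Let $\widehat L_t$ be the number of nonzero coordinates of $\widehat\xi_t$. For $|v|\geq2$, let
\[
\chi(v)=\frac{\sum_jv_j(v_j-1)}{|v|(|v|-1)},
\]
the probability that two distinct offspring have the same parent. For $d\geq2$, define the event
\[
\cC_d=\Big\{\widehat L_t\geq d\text{ for all }t\geq1,\ \text{ and }\ \sum_{t\geq1}\chi(\widehat\xi_t)<\infty\Big\}.
\]

\begin{thm}\label{thm:qsd}
\begin{description}
\item[\textmd{(a)}] Let $2\leq d\leq K$. There is a QSD of $X$ above $\alpha$ giving positive mass to the states with at least $d$ types if and only if $\PP(\cC_d)>0$. For a simple chain, this holds if and only if
\[
\PP\Big(\inf_{t\geq0}\widehat Z_t\geq d\ \text{ and }\ \sum_{t\geq1}\big|1/\widehat Z_t-1/\widehat Z_{t-1}\big|<\infty\Big)>0.
\]
\item[\textmd{(b)}] Suppose that $\alpha$ is the Yaglom limit of $Z$ from $|x|$, and that $\PP(\cC_2)=0$. Then $X$ has a Yaglom limit from $x$, equal to
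\[
\sum_{i=1}^K\frac{x_i}{|x|}\sum_m\alpha_m\,\delta_{me_i}.
\]
\item[\textmd{(c)}] If $Q_1$ is irreducible and $\sum_t\rho^{-t}Q_1^t(1,1)=\infty$, then $\PP(\cC_2)=0$.
\end{description}
\end{thm}

\begin{proof}
For $1\leq d\leq K$, let $\psi(x)=x_1\cdots x_d/\ff{|x|}d$, with $\psi(x)=0$ if $|x|<d$. This is the probability that an ordered sample without replacement has types $1,\ldots,d$. Let $g_d(v)$ be the probability that $d$ offspring sampled without replacement have distinct parents, when the offspring vector is $v$; it is $0$ if $|v|<d$. Set
\[
G_d(n,m)=\EE\big[g_d(\xi^{(n)});|\xi^{(n)}|=m\big]\leq Q_1(n,m).
\]
By exchangeability, $d$ distinct parents form a uniform ordered sample. Hence
\begin{equation}\label{eq:psi}
\EE_x[\psi(X_t);Z_t=m]=\psi(x)\,G_d^t(|x|,m).
\end{equation}
The definition of the backward chain gives
\[
\rho^{-t}(\alpha G_d^t)(m)=\EE\Big[\prod_{s=1}^tg_d(\widehat\xi_s);\widehat Z_0=m\Big].
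\]
As $t\to\infty$, this decreases to a limit $W_d(m)$, the expectation of the infinite product on the event $\{\widehat Z_0=m\}$.

Let $d\geq2$. We have $g_d(v)>0$ exactly when $v$ has at least $d$ nonzero coordinates, and then $\chi(v)\leq1-g_d(v)\leq\binom d2\chi(v)$. So the infinite product is positive exactly on $\cC_d$. Thus $W_d\not\equiv0$ if and only if $\PP(\cC_d)>0$.

Let $\lambda$ be a QSD of $X$ above $\alpha$. Its eigenvalue is $\rho$, and~\eqref{eq:psi} together with $\psi\leq1$ gives
\[
\lambda(\psi 1_{\cS_m})\leq\rho^{-t}(\alpha G_d^t)(m)\longrightarrow W_d(m).
\]
If $W_d\equiv0$, the types $1,\ldots,d$ are therefore $\lambda$-almost never all present. The same applies to any $d$ types.

Conversely, choose $\lambda_0$ above $\alpha$ such that, at each size $n\geq d$, each of the first $d$ types has at least $\lfloor n/d\rfloor$ individuals. Then $\psi\geq(2d)^{-d}$ on these states. The laws $\lambda_t=\rho^{-t}\lambda_0\Pi^t$ lie above $\alpha$, and for $t\geq1$ they satisfy
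\[
\lambda_t(\psi1_{\cS_m})\geq(2d)^{-d}W_d(m).
\]
Since each $\cS_m$ is finite, the laws above $\alpha$ form a compact set in total variation. Any limit point of the Ces\`aro means of $(\lambda_t)$ is a QSD above $\alpha$ satisfying the same bound. This proves the first assertion of (a).

For a uniform chain, \eqref{eq:DU} applied to $x_1\cdots x_d$ gives $G_d(n,m)=\sum_lp_n(l,m)\gamma_d(l)/\gamma_d(m)$ for $n,m\geq d$. So, in the definition of $W_d$, we may replace $g_d(\widehat\xi_s)$ by $\gamma_d(\widehat L_s)/\gamma_d(\widehat Z_{s-1})$, read as $0$ if $\widehat L_s<d$. For $d\leq l\leq m$, the quantity
\[
\log\frac{\gamma_d(m)}{\gamma_d(l)}=\sum_{j=1}^{d-1}\int_l^m\frac{2j}{u^2-j^2}\,du
\]
lies between two positive multiples of $1/l-1/m$, with constants depending only on $d$. For a simple chain, $\widehat L_s=\widehat Z_s\wedge\widehat Z_{s-1}$. The product is then positive exactly when $\widehat Z$ never goes below $d$ and the upward increments of $1/\widehat Z$ are summable. As $1/\widehat Z$ is bounded, the latter means that it has finite total variation. This completes (a).

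For (b), we may assume $K\geq2$. The law of $Z_t$ given $Z_t>0$ converges to $\alpha$ in total variation, so $\PP_x(Z_{t+1}>0)/\PP_x(Z_t>0)\to\rho$. Apply~\eqref{eq:psi} with $d=2$ over the last $k$ steps, and bound $\psi(X_{t-k})$ by $1$. This gives
\[
\limsup_{t\to\infty}\EE_x[\psi(X_t);Z_t=m\mid Z_t>0]\leq\rho^{-k}(\alpha G_2^k)(m),
\]
and the right-hand side tends to $W_2(m)=0$ as $k\to\infty$. The same holds for any pair of types. By tightness, the conditional probability that two types are present tends to $0$. The limit is then identified by~\eqref{eq:psi} with $d=1$, since $G_1=Q_1$.

Under the assumptions of (c), $\widehat Z$ is irreducible, and its return probabilities to $1$ are $\rho^{-t}Q_1^t(1,1)$. It is therefore recurrent. It visits the state $1$ at some time $t\geq1$, and then $\widehat L_t=1$.
\end{proof}

Part (b) shows that $\PP(\cC_2)>0$ is necessary for coexistence in the Yaglom limit. We do not claim that it is sufficient. The next subsection shows that coexistence does occur.

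\subsection{Coexistence in a neutral Yaglom limit}

Let $0<a<b$ and $c>-1$. Consider the simple chain with $N=\infty$ whose size moves
\[
\begin{array}{lll}
\text{from $n$ to $n+1$}&\text{with probability}&an/(n+c),\\
\text{from $n$ to $n-1$}&\text{with probability}&bn/(n+c),
\end{array}
\]
and otherwise does not change. We assume that these two probabilities sum to at most $1/2$ for every $n\geq1$. One may take, for instance, $(a,b,c)=(1/20,1/5,-1/2)$. The jump chain of $Z$ is a random walk with negative drift, so extinction is certain. Recall that the Laguerre polynomials are defined by
\[
\sum_{j\geq0}L_j^{(\beta)}(-z)\zeta^j=(1-\zeta)^{-\beta-1}e^{z\zeta/(1-\zeta)}.
\]
In particular, $L_j^{(\beta)}(-z)>0$ for $z\geq0$ and $\beta\geq0$.

\begin{thm}\label{thm:ex}
For every $K$ and every $x\in\cS$, the chain $X$ has a Yaglom limit $\lambda_x$ from $x$. It lies above a positive law $\alpha$ which does not depend on $x$.
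\begin{description}
\item[\textmd{(a)}] If $c\geq0$, then $\lambda_x$ is carried by the states with a single type.
\item[\textmd{(b)}] If $-1<c<0$, let $z=|c|(\sqrt b-\sqrt a)^2/\sqrt{ab}$ and $n=|x|$. For $1\leq d\leq K\wedge n$ and $m\geq d$,
\begin{equation}\label{eq:yag}
\sum_{y\in\cS_m}\lambda_x(y)\,y_1\cdots y_d
=x_1\cdots x_d\;\alpha_m\,\frac{nm\,z^{2d-2}}{\ff nd\,(n)_d}\,
\frac{L^{(2d-1)}_{n-d}(-z)\,L^{(2d-1)}_{m-d}(-z)}{L^{(1)}_{n-1}(-z)\,L^{(1)}_{m-1}(-z)}.
\end{equation}
In particular, if all $K$ types are present in $x$, they coexist under $\lambda_x$ with positive probability.
\end{description}
\end{thm}

\begin{proof}
\emph{Step 1: reduction to Jacobi matrices.} Let $\mu$ be a reversible measure for $Q_1$, and put
\[
\kappa=\frac{a+b}{2\sqrt{ab}}>1,\qquad \Theta(s)=1-a-b+2\sqrt{ab}\,s.
\]
We have $\gamma_d(n)/\gamma_d(n+1)=(n+1-d)(n+d)/(n(n+1))$. So the matrix with entries $\sqrt{\mu_n/\mu_m}\,Q_d(n,m)$ equals $\Theta(J_d)$, where $J_d$ is the symmetric tridiagonal matrix on $I_d$ given by
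\[
J_d(n,n)=\frac{c\kappa}{n+c},\qquad J_d(n,n+1)=\frac12\sqrt{\frac{(n+1-d)(n+d)}{(n+c)(n+1+c)}}.
\]
Let $w_d$ be the spectral probability measure of $J_d$ at the site $d$. Its support is the spectrum of $J_d$. Its orthogonal polynomials are the Pollaczek polynomials (see~\cite[Chapter~5]{Is}). With $V=V(s)=c(s-\kappa)$, they are defined by $C^d_{-1}=0$, $C^d_0=1$ and
\begin{equation}\label{eq:rec}
(j+1)C^d_{j+1}(s)=2\big((j+d)s+V\big)C^d_j(s)-(j+2d-1)C^d_{j-1}(s).
\end{equation}
Indeed, this recurrence shows that, with
\[
\eta^d_j=\binom{j+2d-1}{j}\frac{d+c}{j+d+c},\qquad v^d_n(s)=\frac{C^d_{n-d}(s)}{\sqrt{\eta^d_{n-d}}},
\]
we have $J_dv^d(s)=s\,v^d(s)$ and $v_d^d=1$. So the $v^d_n$ are the orthonormal polynomials of $w_d$, and
\begin{equation}\label{eq:rep}
\sqrt{\mu_n/\mu_m}\;Q_d^t(n,m)=\int\Theta^t\,v^d_nv^d_m\,dw_d.
\end{equation}

\emph{Step 2: comparison of the spectral measures.} From~\eqref{eq:rec},
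\begin{equation}\label{eq:gf}
\sum_{j\geq0}C_j^d(s)\zeta^j=(1-2s\zeta+\zeta^2)^{-d}\exp\int_0^\zeta\frac{2V\,du}{1-2su+u^2}.
\end{equation}
Hence $C_j^d=C_j^{d+1}-2sC_{j-1}^{d+1}+C_{j-2}^{d+1}$, where polynomials with negative index are zero. Integrating this identity and using~\eqref{eq:rec}, we find that $\int C_j^d\,dw_{d+1}$ equals
\[
1,\qquad \frac{-2c\kappa}{d+1+c},\qquad \frac{c-d}{d+2+c}\qquad\text{for }j=0,1,2,
\]
and vanishes for $j\geq3$. Compactly supported signed measures are determined by their moments, so
\[
w_{d+1}=\Big(1-\frac{c\kappa}{d(d+c)}C_1^d+\frac{c-d}{d(2d+1)(d+c)}C_2^d\Big)w_d.
\]
Substituting $C_1^d=2(ds+V)$, $C_2^d=2((d+1)s+V)(ds+V)-d$ and $c\kappa=cs-V$, we obtain
\begin{equation}\label{eq:chr}
w_{d+1}=\frac{2(d+1+c)}{d(2d+1)(d+c)}\,\big(V(s)^2+d^2(1-s^2)\big)\,w_d.
\end{equation}

\emph{Step 3: the top of the spectrum.} Let $s_*$ be the maximum of the support of $w_1$. If $C^1_j(s)>0$ for all $j$, then $s_*\leq s$. Indeed, with $v=v^1(s)$ and $f$ finitely supported,
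\[
\langle f,(s-J_1)f\rangle=\sum_nJ_1(n,n+1)\,v_nv_{n+1}\Big(\frac{f_n}{v_n}-\frac{f_{n+1}}{v_{n+1}}\Big)^2\geq0.
\]

Suppose that $c\leq0$. Then $2V(1)=z\geq0$, with $z$ as in (b), and~\eqref{eq:gf} gives $C^d_j(1)=L_j^{(2d-1)}(-z)>0$. So $s_*\leq1$. On the other hand, $J_1$ is a compact perturbation of the Jacobi matrix with zero diagonal and off-diagonal entries $1/2$. Its essential spectrum is therefore $[-1,1]$, and $s_*=1$.

Suppose that $c>0$. Let $s_0\in(1,\kappa)$ solve $\sqrt{s_0^2-1}=c(\kappa-s_0)$, and let $\tau=s_0-\sqrt{s_0^2-1}\in(0,1)$. Then~\eqref{eq:rec} gives $C^1_j(s_0)=(j+1)\tau^j$. Thus $v^1(s_0)$ is positive and square summable, and $s_*=s_0$.

In both cases, $0<\Theta(s_*)<\Theta(\kappa)=1$ and $v^1_n(s_*)>0$ for all $n$. Moreover, $V^2+1-s^2$ vanishes at $s_*$ exactly when $c\geq0$.

\emph{Step 4: passage to the limit.} The matrix $2Q_1-I$ is nonnegative, substochastic and reversible, so it has norm at most $1$ on $\ell^2(\mu)$. Hence $\Theta\geq0$ on the support of $w_1$. It follows that the normalized measures $\Theta^tw_1/\int\Theta^tdw_1$ converge weakly to $\delta_{s_*}$. By~\eqref{eq:chr}, $w_d=\pi_dw_1$ for a polynomial $\pi_d$. So~\eqref{eq:rep} gives
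\begin{equation}\label{eq:ratio}
\lim_{t\to\infty}\frac{Q_d^t(n,m)}{Q_1^t(n,m)}=\pi_d(s_*)\,\frac{v^d_n(s_*)\,v^d_m(s_*)}{v^1_n(s_*)\,v^1_m(s_*)}.
\end{equation}
In the same way, $Q_1^{t+1}(n,m)/Q_1^t(n,m)\to\rho:=\Theta(s_*)$, and $Q_1^t(n,m)/Q_1^t(n,1)$ has a positive limit which does not depend on $n$.

Let $q=b/(1+c)$ be the probability of moving from $1$ to $0$. Since extinction is certain and $\rho<1$,
\[
\PP_n(Z_t>0)=q\sum_{k\geq t}Q_1^k(n,1)\sim\frac{q}{1-\rho}\,Q_1^t(n,1).
\]
So $\PP_n(Z_t=m\mid Z_t>0)$ has a positive limit $\alpha_m$, independent of $n$. We have $\alpha_1=(1-\rho)/q$ and $\alpha Q_1=\rho\alpha$, and $\sum_m\alpha_m\leq1$ by Fatou's lemma. Summing the eigenvalue equation gives $(1-\rho)\sum_m\alpha_m=q\alpha_1$, so $\alpha$ is a probability.

By Theorem~\ref{thm:main}(a), $\Pi^t(x,y)$ is a finite linear combination of the numbers $Q_d^t(|x|,|y|)$, with coefficients independent of $t$. By~\eqref{eq:ratio}, $\PP_x(X_t=y\mid Z_t>0)$ therefore has a limit $\lambda_x(y)$, and $\lambda_x$ lies above $\alpha$. Applying Theorem~\ref{thm:main}(a) to the polynomial $x_1\cdots x_d$, we obtain for $n=|x|\geq d$ and $m\geq d$
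\begin{equation}\label{eq:mom}
\sum_{y\in\cS_m}\lambda_x(y)\,y_1\cdots y_d=x_1\cdots x_d\,\frac{\sigma_d(m)}{\sigma_d(n)}\,\alpha_m\lim_{t\to\infty}\frac{Q_d^t(n,m)}{Q_1^t(n,m)}.
\end{equation}
If $c\geq0$, then $\pi_2(s_*)=0$. So~\eqref{eq:mom} vanishes for $d=2$, and likewise for every pair of types. This proves (a), the case $|x|=1$ being trivial. If $c<0$, then
\[
\pi_d(1)=\frac{d+c}{1+c}\,\frac{z^{2d-2}}{(2d-1)!},\qquad
\eta^d_{n-d}=\frac{\sigma_d(n)^2}{n\,(2d-1)!}\,\frac{d+c}{n+c}.
\]
Inserting these values into~\eqref{eq:ratio} and~\eqref{eq:mom} gives~\eqref{eq:yag}.
\end{proof}

\begin{rem}
For every $c\leq0$, all the $\theta^{(d)}$ computed in $\ell^2(\mu)$ are equal to $\Theta(1)$. Indeed, $\theta^{(1)}=\Theta(1)$, and this is also the essential spectral radius of $Q_1$, so Theorem~\ref{thm:dir}(b) applies. Yet there is coexistence for $c<0$ and none for $c=0$. On an infinite state space, the principal Dirichlet eigenvalues alone do not decide coexistence.
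\end{rem}

\appendix
\section{Notation}
\label{sec:not}

\begin{tabular}{ll}
$p_n(l,m)$ & probability that $l$ of $n$ individuals leave $m$ offspring in all\\
$\gamma_d(n)$, $\sigma_d(n)$ & $\ff nd/(n)_d$ and $\sqrt{\ff nd(n)_d}$\\
$I_d$ & the integers $n$ with $d\leq n\leq N$\\
$\cS_n$, $F^A_n$ & states of size $n$; those among them with support $A$\\
$\cH_d$, $\cH_d^A$ & spaces of universal polynomials, with bases $\cB_d$, $\cB_d^A$\\
$M(d,r)$ & dimension of $\cH_d^A$ when $|A|=r$\\
$\Pi$, $\Pi^A$ & transition matrix of $X$ killed at $0$; its restriction to $F^A$\\
$Q_d$ & the matrix~\eqref{eq:Qd}; $Q_1$ is the killed transition matrix of $Z$\\
$\theta^{(d)}$, $\theta^D_{r,k}$, $\theta_\infty$ & spectral radii defined in Section~\ref{sec:dir}
\end{tabular}

\begin{thebibliography}{99}

\bibitem{Ca} C. Cannings. The latent roots of certain Markov chains arising in genetics: a new approach, I. Haploid models. \emph{Adv. Appl. Probab.} 6 (1974), 260--290.

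\bibitem{CDM} N. Champagnat, P. Diaconis and L. Miclo. On Dirichlet eigenvectors for neutral two-dimensional Markov chains. \emph{Electron. J. Probab.} 17 (2012). Numbering refers to arXiv:1202.4715.

\bibitem{CMV} C. Coron, S. M\'el\'eard and D. Villemonais. Perpetual integrals convergence and extinctions in population dynamics. arXiv:1704.08199.

\bibitem{Co} J. Corujo. On the spectrum and ergodicity of a neutral multi-allelic Moran model. arXiv:2010.08809.

\bibitem{Do} P. Donnelly. A genealogical approach to variable-population-size models in population genetics. \emph{J. Appl. Probab.} 23 (1986), 283--296.

\bibitem{FM} R. Foley and D. McDonald. Yaglom limits for $R$-transient chains with non-trivial Martin boundary. arXiv:1709.06610.

\bibitem{GS} R. C. Griffiths and D. Span\`o. Orthogonal polynomial kernels and canonical correlations for Dirichlet measures. \emph{Bernoulli} 19 (2013), 548--598.

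\bibitem{Is} M. E. H. Ismail. \emph{Classical and Quantum Orthogonal Polynomials in One Variable}. Cambridge University Press, 2005.

\bibitem{KK} I. Kaj and S. M. Krone. The coalescent process in a population with stochastically varying size. \emph{J. Appl. Probab.} 40 (2003), 33--48.

\bibitem{Ka} S. Karlin. Rates of approach to homozygosity for finite stochastic models with variable population size. \emph{Amer. Naturalist} 102 (1968), 443--455.

\bibitem{KM} S. Karlin and J. McGregor. Linear growth models with many types and multidimensional Hahn polynomials. In \emph{Theory and Application of Special Functions}, Academic Press, 1975, 261--288.

\bibitem{KZ} K. Khare and H. Zhou. Rates of convergence of some multivariate Markov chains with polynomial eigenfunctions. \emph{Ann. Appl. Probab.} 19 (2009), 737--777.

\bibitem{Ki} J. F. C. Kingman. A convexity property of positive matrices. \emph{Quart. J. Math.} 12 (1961), 283--284.

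\bibitem{SV} E. Seneta and D. Vere-Jones. On quasi-stationary distributions in discrete-time Markov chains with a denumerable infinity of states. \emph{J. Appl. Probab.} 3 (1966), 403--434.

\end{thebibliography}

\end{document}
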